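\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}

\title[Symmetric multi-faced independences: a short proof]{The candidates for symmetric multi-faced independence:\\ a short proof via overlaps of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gerhold and Var\v{s}o that every positive symmetric two-faced universal product belongs to an explicit list, made up of three circles and nine further points, and that every entry of the list is a symmetric universal product. The proof rests on a single formula for the highest coefficients: a condition on the overlap of any two blocks, multiplied by a phase. The formula treats all entries at once, uses no previously constructed independence, and holds for any finite number of faces.
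\end{abstract}

\maketitle

\section{Introduction}

A notion of independence for noncommutative random variables is a rule that computes joint moments from marginal ones. Such rules are axiomatized as \emph{universal products} of linear functionals. By work of Speicher \cite{Spe97}, Ben Ghorbal and Sch\"urmann \cite{BGS02,BGS05} and Muraki \cite{Mur03,Mur13}, five of them preserve positivity, and three of these are symmetric: the tensor, free and Boolean products.

In Voiculescu's bifreeness \cite{Voi14}, each variable belongs to one of two \emph{faces}, and the rule depends on the faces. Manzel and Sch\"urmann \cite{MS17} extended the axioms to this setting, and Gerhold, Hasebe and Ulrich \cite{GHU23} constructed continuous families of positive examples. Building on Var\v{s}o's thesis \cite{Var21}, Gerhold and Var\v{s}o \cite{GV24} then found a family of symmetric two-faced universal products, the \emph{candidates}, which contains all the positive ones. It consists of
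\begin{itemize}
\item deformations of the tensor, free and bifree products, each parametrized by the unit circle $\mathbb T$;
\item five products with at least one Boolean face;
\item four \emph{exceptional} products, in which each face is of free or tensor type.
\end{itemize}
Their result has three parts. The highest coefficients of a positive product satisfy six conditions. For two faces, the symmetric solutions of these conditions, called \emph{admissible weights}, correspond to the list above. Finally, any admissible weights are the highest coefficients of a unique symmetric universal product. We prove all three parts (Theorems \ref{thm:necessary}, \ref{thm:main} and \ref{thm:reconstruction}, respectively).

The main simplification concerns the second part. In \cite{GV24}, twelve sets of partitions are defined one by one. Admissibility of eight of them, and of the deformations, is deduced from products constructed elsewhere, and the check for the other four is left to the reader. We show that the weights of four-leg partitions obey one transitivity law, so that they amount to a partial equivalence relation and a phase for each face. From these data we write down all the weights (Theorem \ref{thm:classification}). One argument about three intervals shows that they are admissible. The twelve cases appear only at the end, as the twelve such relations on a four-element set. The number of faces plays no role before that point, so we also obtain the classification for more than two faces asked for in \cite[Section 10]{GV24}.

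For the other two parts we shorten the arguments of \cite{GV24}, and we replace their appeal to the Hopf-algebraic cumulant theory of \cite{MS17} by an elementary limit. The only result quoted in the proof is Theorem \ref{thm:MS}, which is needed to define highest coefficients and is also the starting point of \cite{GV24}.

Sections \ref{sec:prelim} and \ref{sec:products} fix the setting. Sections \ref{sec:necessary}, \ref{sec:classification} and \ref{sec:reconstruction} treat necessity, classification and reconstruction for any finite set of faces. Section \ref{sec:two} specializes to two faces and matches the list with the products of \cite{GHU23}. Section \ref{sec:outlook} is a summary, and Appendix \ref{sec:comparison} records which ideas come from earlier work.

\section{Preliminaries and notation}\label{sec:prelim}

Fix a finite set $\F$ of faces and write $[n]=\{1,\dots,n\}$. Algebras are complex, associative and not necessarily unital, and $\sqcup$ is their free product. A \emph{multi-faced algebra} is an algebra with a decomposition $A=\bigsqcup_{f\in\F}A^f$. Homomorphisms and involutions are required to preserve each face, and $(A_1\sqcup A_2)^f=A_1^f\sqcup A_2^f$. A \emph{restricted state} on a $*$-algebra is a linear functional whose unital extension to the unitization is positive.

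We write partitions as words. A \emph{letter} $\kappa^f$ consists of a \emph{label} $\kappa\in\mathbb N$ and a face $f$. The \emph{legs} of a word $w=\kappa_1^{f_1}\cdots\kappa_n^{f_n}$ are the positions $1,\dots,n$. The legs with a given label form a \emph{block}, and $|w|$ is the number of blocks. A \emph{run} is a maximal sequence of consecutive letters with the same label. We denote by
\begin{itemize}
\item $w^*$ the word $w$ read backwards;
\item $w|_{ij}$ the subword formed by the letters with label $i$ or $j$;
\item $w_{i\smile j}$ the word obtained by identifying the labels $i$ and $j$.
\end{itemize}
A \emph{partition} $\pi$ is a word up to injective renaming of labels, that is, a set partition of a finite ordered set whose elements carry faces. \emph{Weights} are complex functions on partitions; we evaluate them on words as well. The \emph{span} of a block $\beta$ is the interval $[\beta]=\{\min\beta,\dots,\max\beta\}$.

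\section{Universal products}\label{sec:products}

\begin{definition}
A \emph{universal product} assigns to linear functionals $\varphi_1,\varphi_2$ on multi-faced algebras $A_1,A_2$ a linear functional $\varphi_1\odot\varphi_2$ on $A_1\sqcup A_2$ that restricts to $\varphi_\kappa$ on $A_\kappa$. It must be associative, and \emph{universal} in the sense that
\[(\varphi_1\circ h_1)\odot(\varphi_2\circ h_2)=(\varphi_1\odot\varphi_2)\circ(h_1\sqcup h_2)\]
for all homomorphisms $h_\kappa\colon B_\kappa\to A_\kappa$. It is \emph{symmetric} if $\varphi_1\odot\varphi_2=\varphi_2\odot\varphi_1$, and \emph{positive} if it takes restricted states to restricted states.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.2, Remarks 4.3 and 4.4]{MS17}}]\label{thm:MS}
Let $\odot$ be a universal product, let $w=\kappa_1^{f_1}\cdots\kappa_n^{f_n}$ have labels in $[k]$, and let $a_\ell\in A_{\kappa_\ell}^{f_\ell}$. Then $(\varphi_1\odot\cdots\odot\varphi_k)(a_1\cdots a_n)$ is a linear combination of products of moments $\varphi_\kappa(a_{\ell_1}\cdots a_{\ell_m})$, where $\ell_1,\dots,\ell_m$ have label $\kappa$. Each product uses each leg exactly once, and the coefficients depend only on $\odot$ and $w$. If $\odot$ is positive, only moments with $\ell_1<\dots<\ell_m$ occur.
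\end{theorem}

In \cite{MS17}, consecutive letters are distinct. In general one first multiplies consecutive factors with the same letter, so these always stay in the same moment. By restriction and universality, functionals whose label does not occur in $w$ may be omitted.

Each product in Theorem \ref{thm:MS} has at least $|w|$ moments. Let $\Phi_t=(t\varphi_1)\odot\cdots\odot(t\varphi_k)$. For a label $\kappa$ of $w$, let $a_{(\kappa)}$ be the product of the $a_\ell$ with label $\kappa$, in increasing order. We say that $\odot$ has \emph{highest coefficients} $\alpha$ if always
\begin{equation}\label{eq:highest}
\Phi_t(a_1\cdots a_n)=t^{|w|}\,\alpha(w)\prod_\kappa\varphi_\kappa(a_{(\kappa)})+O(t^{|w|+1})\qquad(t\to0).
\end{equation}
By Theorem \ref{thm:MS}, every positive product has highest coefficients. They are invariant under increasing renamings of the labels, and under all renamings if the product is symmetric.

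\section{Necessary conditions on highest coefficients}\label{sec:necessary}

\begin{theorem}\label{thm:necessary}
The highest coefficients of a positive universal product, symmetric or not, have the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\alpha(w)=1$ if $w$ has one block.
\item $\alpha(w)=1$ if $w$ has two legs.
\item $\alpha(uxxv)=\alpha(uxv)$ for every letter $x$ and possibly empty words $u,v$.
\item If $w$ contains consecutive letters $i^fj^f$ with $i\ne j$, and no label of $w$ is numerically between $i$ and $j$, then $\alpha(w)=\alpha(w_{i\smile j})\,\alpha(w|_{ij})$.
\item $\alpha(w)$ does not depend on the faces of the first and last legs.
\item $\alpha(w^*)=\overline{\alpha(w)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A_\kappa$ be the $*$-algebra freely generated by projections $\kappa^f$, $f\in\F$, and let $\varphi_\kappa$ be the character sending all of them to $1$. Words are now elements of $\bigsqcup_\kappa A_\kappa$, and \eqref{eq:highest} reads
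\[\Phi_t(w)=\alpha(w)t^{|w|}+O(t^{|w|+1}).\]
The restriction property gives (i), and $x^2=x$ gives (iii).

For $0\le t\le1$, the $t\varphi_\kappa$ are restricted states, and hence so is $\Phi_t$. In particular $\Phi_t$ is hermitian, which gives (vi). If $x,x'$ are letters with the same label, then $\Phi_t((x-x')^2)=0$. By Cauchy--Schwarz, $\Phi_t(xu)=\Phi_t(x'u)$ and $\Phi_t(ux)=\Phi_t(ux')$, which gives (v). Likewise $\Phi_1((x-1)^2)=0$ in the unitization, so $\Phi_1(xy)=\Phi_1(y)=1$. If $x,y$ have different labels, then $\Phi_1(xy)=\alpha(xy)$ by Theorem \ref{thm:MS}. Together with (i), this gives (ii).

For (iv), use associativity to treat the product $\psi$ of $t\varphi_i$ and $t\varphi_j$ as one factor. Expand $\Phi_t(w)$ by Theorem \ref{thm:MS} for the word $w_{i\smile j}$. Every moment is $O(t)$. The two given letters stay in one moment of $\psi$, and this moment is $O(t^2)$. So only the term with $|w|-1$ moments contributes at order $t^{|w|}$. That term is
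\[\alpha(w_{i\smile j})\,t^{|w|-2}\,\psi(w|_{ij})=\alpha(w_{i\smile j})\,\alpha(w|_{ij})\,t^{|w|}+O(t^{|w|+1}).\qedhere\]
\end{proof}

\begin{definition}
Weights are \emph{admissible} if they satisfy (i)--(vi). As weights are invariant under renaming, the restriction on the order of the labels in (iv) then disappears.
\end{definition}

\section{Classification of admissible weights}\label{sec:classification}

Let $X$ be the set of letters with label $1$ or $2$, and let $x\mapsto\bar x$ exchange the two labels and keep the face. For weights $\alpha$ and $x_1,\dots,x_m\in X$, put
\[K(x_1\cdots x_m):=\alpha(\bar x_1\,x_1\cdots x_m\,\bar x_m).\]
Suppose that $\alpha$ is admissible. Then $K(\bar x\bar y)=K(xy)$ and $K(yx)=\overline{K(xy)}$. By (v) and (iii), we may \emph{trim} a word without changing its weight: its first or last run may be replaced by a single letter with the same label and any face. By (ii), a word with two runs therefore has weight $1$.

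\begin{lemma}\label{lem:rules}
Let $\alpha$ be admissible.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $i,j$ are the first two labels to appear in $w$, then $\alpha(w)=\alpha(w_{i\smile j})\alpha(w|_{ij})$.
\item $K(uxv)=K(ux)K(xv)$ for $x\in X$ and possibly empty words $u,v$ over $X$.
\item The numbers $K(xy)$, $x,y\in X$, determine $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Trim the first run to one letter with the face of the next letter. This changes none of the three weights, and now (iv) applies.

(b) We may assume $x=1^f$. Write the word defining $K(uxv)$ as $u'xv'$; the label $2$ occurs in both $u'$ and $v'$. Let $v''$ be $v'$ with the label $1$ renamed $3$, and let $w=u'\,1^f3^f\,v''$. Since $w|_{13}$ has two runs, (iv) and (iii) give $\alpha(w)=K(uxv)$. On the other hand, $1$ and $2$ are the first two labels to appear in $w$. So (a) and trimming give $\alpha(w)=\alpha(w_{1\smile2})\alpha(w|_{12})=K(xv)K(ux)$.

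(c) By (a) and induction, the words with two blocks determine $\alpha$. Such a word either has two runs or trims to $\bar x_1x_1\cdots x_m\bar x_m$. In the latter case its weight is $K(x_1x_1)$ if $m=1$, and $K(x_1x_2)\cdots K(x_{m-1}x_m)$ otherwise.
\end{proof}

\begin{lemma}\label{lem:transitive}
For admissible weights and $x,y,z\in X$, we have $K(x\bar x)\in\{0,1\}$ and
\begin{equation}\label{eq:transitive}
K(xy)\ne0\quad\Longrightarrow\quad K(xy)K(yz)=K(xz).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $x=1^f$. Apply (iv) in two ways to each of the following words, and simplify by (iii) and trimming. Each product is listed in the order $\alpha(w_{i\smile j})\,\alpha(w|_{ij})$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|l|ll}
w&&\text{labels }1,2&\multicolumn{2}{l}{\text{another pair of labels}}\\\hline
2^f1^f3^f3^g\,z\bar z&(y=1^g)&K(xy)K(xz)&1,3:&K(xyz)K(xy)\\
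3^f2^f1^f3^g\,z\bar z&(y=2^g)&K(xy)K(xz)&2,3:&K(xyz)K(xy)\\
3^f2^f1^f2^f1^f3^f&&K(x)K(x\bar x)&2,3:&K(x\bar xx)K(x)
\end{array}
\]
By Lemma \ref{lem:rules}(b), the first two rows give \eqref{eq:transitive}, and the third gives $K(x\bar x)=K(x\bar xx)=K(x\bar x)^2$.
\end{proof}

Thus $K(xy)\neq0$ is a symmetric and transitive relation on $X$. We now build weights from any relation of this kind.

\begin{definition}\label{def:formula}
A \emph{pattern} is a symmetric and transitive relation $\sim$ on $X$, not necessarily reflexive, such that $x\sim y$ implies $\bar x\sim\bar y$. Its \emph{classes} are the equivalence classes on $\{x:x\sim x\}$.

Let $\pi$ be a partition of $[n]$ with faces $f_1,\dots,f_n$. The \emph{overlap} of two distinct blocks $\beta,\gamma$ consists of the legs of either block that lie in the span of the other. We record it by the set of letters
\[L(\beta,\gamma):=\{1^{f_\ell}:\ell\in\beta\cap[\gamma]\}\cup\{2^{f_\ell}:\ell\in\gamma\cap[\beta]\}.\]
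Let $\Pi_\sim$ be the set of partitions for which every nonempty $L(\beta,\gamma)$ is contained in a class. The order of $\beta$ and $\gamma$ does not matter for this condition.

Let $d_\ell$ be the number of blocks that \emph{cover the gap} $\ell$, meaning that their span contains $\ell$ and $\ell+1$. For $\zeta\in\mathbb T^{\F}$, put
\begin{equation}\label{eq:formula}
\alpha_{\sim,\zeta}(\pi):=\mathbf 1_{\Pi_\sim}(\pi)\,\theta(\pi),\qquad
\theta(\pi):=\prod_{\ell=1}^{n-1}\bigl(\zeta_{f_\ell}/\zeta_{f_{\ell+1}}\bigr)^{\max(d_\ell-1,\,0)}.
\end{equation}
\end{definition}

In the word $\bar xxy\bar y$, the overlap consists of the two middle legs, and only the middle gap is covered twice. So for $\alpha_{\sim,\zeta}$ and letters $x,y$ with faces $f,g$,
\begin{equation}\label{eq:K}
K(xy)=\zeta_f/\zeta_g\quad\text{if }x\sim y,\qquad K(xy)=0\quad\text{otherwise}.
\end{equation}

\begin{theorem}\label{thm:classification}
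For any finite set of faces, the admissible weights are exactly the $\alpha_{\sim,\zeta}$. Two of them coincide if and only if their values \eqref{eq:K} coincide.
\end{theorem}

\begin{proof}
We first show that $\mathbf 1_{\Pi_\sim}$ and $\theta$ are admissible, so that their product is too. In (i) and (ii), all overlaps are empty and no gap is covered twice. Doubling a leg changes no set $L$ and adds a gap with factor $1$, which gives (iii). The first and last legs lie in no overlap, and the first and last gaps are covered at most once, which gives (v). Reversal preserves the sets $L$ and inverts $\theta$, which gives (vi).

For (iv), let $r\in\beta$ and $r+1\in\gamma\neq\beta$ have the same face $f$. Then $[\beta\cup\gamma]=[\beta]\cup[\gamma]$, so for every third block $\delta$,
\[L(\beta\cup\gamma,\delta)=L(\beta,\delta)\cup L(\gamma,\delta).\]
\emph{If the two sets on the right are nonempty, they intersect.} Indeed, if $\delta$ has legs on both sides of $r,r+1$, both sets contain $1^f$. Otherwise let $\ell$ be the leg of $\delta$ nearest to $r$. Both $[\beta]$ and $[\gamma]$ meet $[\delta]$, so both contain $\ell$, and both sets contain $2^{f_\ell}$. Consequently, $\beta\cup\gamma$ satisfies the overlap condition with $\delta$ if and only if both $\beta$ and $\gamma$ do. This is (iv) for $\mathbf 1_{\Pi_\sim}$.

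As for $\theta$, the gap $r$ has factor $1$, and any other gap is covered by $\beta\cup\gamma$ exactly when it is covered by $\beta$ or by $\gamma$. Uniting the two blocks therefore divides $\theta$ by the product of $\zeta_{f_\ell}/\zeta_{f_{\ell+1}}$ over the gaps covered by both. This product telescopes to $\zeta_{f_s}/\zeta_{f_{s'}}$, where $s$ and $s'$ are the first and last legs of their overlap; it is $1$ if the overlap is empty. The product $\theta(\{\beta,\gamma\})$ telescopes to the same value. This is (iv) for $\theta$.

Conversely, let $\alpha$ be admissible. By \eqref{eq:transitive}, the relation $x\sim y:\Leftrightarrow K(xy)\ne0$ is a pattern. If $x\sim y$, then $z=y$ in \eqref{eq:transitive} gives $K(yy)=1$, and by symmetry $K(xx)=1$. Now $z=x$ gives $|K(xy)|=1$.

From each orbit $\{C,\bar C\}$ of classes choose a class $C$ and a letter $o\in C$. For $x\in C$ with face $f$, put $\zeta_f:=K(xo)$. This is unambiguous: if also $\bar x\in C$, then $K(x\bar x)=1$, and so $K(xo)=K(\bar xo)$. Put $\zeta_f:=1$ for the faces that occur in no class. For $x,y\in C$ with faces $f,g$, we obtain
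\[K(\bar x\bar y)=K(xy)=K(xo)K(oy)=\zeta_f/\zeta_g.\]
Thus $\alpha$ satisfies \eqref{eq:K}. Lemma \ref{lem:rules}(c) now gives $\alpha=\alpha_{\sim,\zeta}$, as well as the last assertion.
\end{proof}

\section{Cumulants and reconstruction of universal products}\label{sec:reconstruction}

Fix admissible weights $\alpha$. A \emph{tuple} in a multi-faced algebra $A$ is a sequence $a=(a_1,\dots,a_n)$ with specified faces, $a_\ell\in A^{f_\ell}$. For a function $c$ on tuples, put
\[(\exp c)(a):=\sum_\pi\alpha(\pi)\prod_{\beta\in\pi}c(a|_\beta),\]
where $\pi$ runs over the partitions of $[n]$ with these faces. By (i), for each linear functional $\varphi$ the equations $(\exp c_\varphi)(a)=\varphi(a_1\cdots a_n)$ recursively define unique \emph{cumulants} $c_\varphi$. The recursion shows that they are multilinear, that they are compatible with homomorphisms, and that
\begin{equation}\label{eq:linear}
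c_{t\varphi}(a)=t\,\varphi(a_1\cdots a_n)+O(t^2).
\end{equation}

Call a tuple in $A_1\sqcup\dots\sqcup A_k$ \emph{elementary} if each entry also has a specified label, $a_\ell\in A_{\kappa_\ell}^{f_\ell}$. Call it \emph{mixed} if these labels are not all equal.

\begin{lemma}\label{lem:exists}
Given linear functionals $\varphi_\kappa$ on $A_\kappa$, there is a unique linear functional on $A_1\sqcup\dots\sqcup A_k$ that extends them and whose cumulants vanish on mixed elementary tuples.
\end{lemma}

\begin{proof}
On elementary tuples, the cumulants must be given by the function $c_0$ that equals $c_{\varphi_\kappa}$ if all labels are $\kappa$ and vanishes on mixed tuples. So the functional must be $a_1\cdots a_n\mapsto(\exp c_0)(a)$, and it suffices to show that this is well defined. The free product is the non-unital tensor algebra over $\bigoplus_{\kappa,f}A_\kappa^f$, modulo the relations $b\otimes b'=bb'$ for $b,b'\in A_\kappa^f$. Hence we need $(\exp c_0)(a')=(\exp c_0)(a)$ whenever $a'$ arises from $a$ by multiplying two entries $a_r,a_{r+1}\in A_\kappa^f$.

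For any function $c$, define
\[D_c(a):=c(a')-c(a)-\sum_{\substack{\{\beta,\gamma\}\\ r\in\beta,\ r+1\in\gamma}}\alpha(\{\beta,\gamma\})\,c(a|_\beta)\,c(a|_\gamma),\]
where the sum is over two-block partitions of the legs of $a$. Then
\begin{equation}\label{eq:defect}
(\exp c)(a')-(\exp c)(a)=\sum_{\pi}\alpha(\pi)\,D_c(a|_\delta)\prod_{\beta\in\pi\setminus\{\delta\}}c(a|_\beta),
\end{equation}
where $\pi$ runs over the partitions in which $r$ and $r+1$ lie in a common block $\delta$. Indeed, these $\pi$ correspond to the partitions for $a'$, with equal weights by (iii). Every other partition for $a$ arises from exactly one such $\pi$ by dividing $\delta$ into $\beta\ni r$ and $\gamma\ni r+1$, and it has weight $\alpha(\pi)\alpha(\{\beta,\gamma\})$ by (iv).

For $c=c_{\varphi_\kappa}$, the left side of \eqref{eq:defect} is zero, so $D_c=0$ by induction on $n$. Thus $D_{c_0}$ vanishes on unmixed tuples. On mixed tuples every term of $D_{c_0}$ vanishes, because $\beta$ and $\gamma$ both contain a leg with label $\kappa$. Now apply \eqref{eq:defect} to $c_0$.
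\end{proof}

\begin{theorem}\label{thm:reconstruction}
For any admissible weights $\alpha$, there is exactly one universal product with highest coefficients $\alpha$, and it is symmetric.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\varphi_1\odot\varphi_2$ be the functional of Lemma \ref{lem:exists}. Its uniqueness gives symmetry and universality. It also gives associativity, since both bracketings of a triple product have the property in Lemma \ref{lem:exists} for $k=3$. Expand $\Phi_t(a_1\cdots a_n)$ in cumulants. Only refinements $\pi$ of the partition of $w$ contribute, each with a term $O(t^{|\pi|})$. By \eqref{eq:linear}, the coarsest of them gives \eqref{eq:highest}.

\emph{Uniqueness.} Let $\odot'$ also have highest coefficients $\alpha$. By universality, we may assume that $A_1$ and $A_2$ are freely generated by variables, each lying in a face. Regard $c_{\varphi_\kappa}$ as a linear functional on $A_\kappa$ by reading monomials as tuples of variables. Let $\Delta_\kappa\colon A_\kappa\to A_\kappa^{\sqcup N}$ be the homomorphism that sends each variable to the sum of its $N$ copies, and put
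\[\varphi_{\kappa,N}:=(c_{\varphi_\kappa}/N)^{\odot'N}\circ\Delta_\kappa.\]
By universality and associativity, $\varphi_{1,N}\odot'\varphi_{2,N}$ is a product of $2N$ functionals, composed with $\Delta_1\sqcup\Delta_2$.

Evaluate it on a monomial $a_1\cdots a_n$ and expand the sums. Each term assigns the legs to the $2N$ algebras, and so defines a partition $\pi$ with no mixed block. Each such $\pi$ occurs $N^{|\pi|}(1+O(1/N))$ times. By \eqref{eq:highest}, each occurrence contributes
\[N^{-|\pi|}\Bigl(\alpha(\pi)\prod_{\beta\in\pi}c_0(a|_\beta)+O(1/N)\Bigr),\]
with $c_0$ as in Lemma \ref{lem:exists}. The error is uniform, since the contribution depends only on $N$, $\pi$ and an ordering of its blocks. Hence $\varphi_{1,N}\odot'\varphi_{2,N}\to\varphi_1\odot\varphi_2$ pointwise. Restricting to $A_\kappa$ gives $\varphi_{\kappa,N}\to\varphi_\kappa$. By Theorem \ref{thm:MS}, the same sequence therefore also converges to $\varphi_1\odot'\varphi_2$.
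\end{proof}

\section{The two-faced candidates}\label{sec:two}

Let $\F=\{\circ,\bullet\}$. Given a pattern, call a face $f$ \emph{Boolean} if $1^f\not\sim1^f$, \emph{tensor} if $1^f\sim2^f$, and \emph{free} otherwise. Call the pattern \emph{linked} if it relates two letters with different faces.

An unlinked pattern is an arbitrary choice of the two types. Its overlap condition says that the legs of any nonempty overlap share a face, that this face is not Boolean, and that they lie in one block if it is free. With the names used in \cite{GV24} (see Remark \ref{rem:pC}), the nine sets $\Pi_\sim$ are
\[
\begin{array}{l|ccc}
&\bullet\text{ Boolean}&\bullet\text{ free}&\bullet\text{ tensor}\\\hline
\circ\text{ Boolean}&\mathrm I&\mathrm{I_\circ NC_\bullet}&\mathrm{I_\circ A_\bullet}\\
\circ\text{ free}&\mathrm{NC_\circ I_\bullet}&\mathrm{pNC}&\mathrm{NC_\circ A_\bullet}\\
\circ\text{ tensor}&\mathrm{A_\circ I_\bullet}&\mathrm{A_\circ NC_\bullet}&\mathrm{pC}
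\end{array}
\]
In a linked pattern, $1^\circ\sim y$ and $2^\circ\sim\bar y$ for some $y\in\{1^\bullet,2^\bullet\}$. Either these two pairs are the classes, or there is only one class. This gives three patterns:
\[
\begin{array}{l|l|l}
\text{classes}&\text{condition on any two legs of an overlap}&\Pi_\sim\\\hline
X&\text{none}&\mathrm A\text{ (all partitions)}\\
\{1^\circ,1^\bullet\},\{2^\circ,2^\bullet\}&\text{same block}&\mathrm{NC}\text{ (noncrossing)}\\
\{1^\circ,2^\bullet\},\{2^\circ,1^\bullet\}&\text{same block if and only if same face}&\mathrm{biNC}\text{ (binoncrossing)}
\end{array}
\]

\begin{theorem}[Gerhold--Var\v{s}o]\label{thm:main}
The admissible two-faced weights are, without repetition,
\begin{itemize}
\item the indicator functions of the nine sets in the first table;
\item the weights \eqref{eq:formula} supported on $\mathrm A$, $\mathrm{NC}$ or $\mathrm{biNC}$, with a parameter $q=\zeta_\circ/\zeta_\bullet\in\mathbb T$.
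\end{itemize}
In particular, exactly twelve sets of partitions have an admissible indicator function. Each family of weights in the list gives the highest coefficients of a unique symmetric universal product. Every positive symmetric two-faced universal product is one of these products.
\end{theorem}

\begin{proof}
The values \eqref{eq:K} determine the pattern. They do not depend on $\zeta$ if it is unlinked, and they record exactly $q$ if it is linked. So the list follows from Theorem \ref{thm:classification}, and the rest from Theorems \ref{thm:necessary} and \ref{thm:reconstruction}.
\end{proof}

\begin{remark}[Identification of the known products]
In \cite[Sections 5 and 6]{GHU23}, positive products are built from representations on spaces $H_1,H_2$ with unit vectors $\Omega$. Either both faces act on $H_1\otimes H_2$, or each acts from the left or from the right on the free product $H_1*H_2$. The action for a letter $x=\kappa^f$ is the given one on $H_\kappa$. On the complement of $H_\kappa$, the usual action is deformed by a parameter $\lambda_x\in\mathbb T\cup\{0\}$: the part of an operator that maps $\Omega$ into $\Omega^\perp$ is multiplied by $\lambda_x$, the opposite part by $\overline{\lambda_x}$, and the diagonal parts by $|\lambda_x|$. The choices $\lambda_{1^f}=\lambda_{2^f}=:\lambda_f$ give symmetric products \cite[Propositions 5.13 and 6.19]{GHU23}.

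To locate these in our list, take $H_\kappa$ with orthonormal basis $\Omega,e_\kappa$, and let every letter $\kappa^f$ exchange the two vectors. First moments are $0$ and second moments are $1$, so Theorem \ref{thm:MS} gives $K(xy)=\langle v_x,v_y\rangle$ with $v_x=x\bar x\Omega$. On the tensor product, $v_x=\lambda_x\,e_1\otimes e_2$. For a left free action, $v_{1^f}=\lambda_{1^f}\,e_1\otimes e_2$ and $v_{2^f}=\lambda_{2^f}\,e_2\otimes e_1$. A right action reverses the tensors.

Hence the candidates on $\mathrm A$, $\mathrm{NC}$ and $\mathrm{biNC}$ are the deformed tensor, free and bifree products, with $q=\overline{\lambda_\circ}\lambda_\bullet$. Setting one or both parameters to zero gives the five candidates with a Boolean face. In any symmetric model of this kind, the span of the two vectors of a non-Boolean face contains every $v_y$, so two non-Boolean faces are linked. The four exceptional candidates $\mathrm{pNC}$, $\mathrm{pC}$, $\mathrm{NC_\circ A_\bullet}$ and $\mathrm{A_\circ NC_\bullet}$ therefore do not arise in this way.
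\end{remark}

\begin{remark}\label{rem:pC}
In \cite[Definition 6.9]{GV24}, the set $\mathrm{pC}$ is described by requiring connected inner legs to have the same face. This has to be read for two blocks at a time. In $1^\circ2^\circ1^\circ3^\bullet2^\bullet3^\bullet$, block $2$ has inner legs of both faces. Yet (iv) gives this word the weight $K(1^\circ2^\circ)K(1^\bullet2^\bullet)$, which is $1$ when both faces are of tensor type. Our $\mathrm{pC}$ is the set generated by the two monochrome crossings, as in \cite[Figure 1]{GV24}.
\end{remark}

\section{Summary and outlook}\label{sec:outlook}

Admissible weights are determined by the matrix $(K(xy))_{x,y\in X}$. This matrix consists of a pattern and phases, and formula \eqref{eq:formula} recovers the weights from it. Theorems \ref{thm:necessary}, \ref{thm:classification} and \ref{thm:reconstruction} thus give a list of candidates for every finite number of faces. We have not treated the other questions raised in \cite{GV24}, namely positivity of the exceptional products, and classification and reconstruction without symmetry.

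\appendix
\section{Comparison with \cite{GV24}}\label{sec:comparison}

Numbers refer to the arXiv version of \cite{GV24}. Many of its ideas originate in \cite{Var21}.
\begin{itemize}
\item Theorem \ref{thm:necessary} is their Theorem 5.3, and our proof condenses theirs. Condition (ii), which they take from \cite{BGS05}, here comes from the same Cauchy--Schwarz argument as (v).

\item Trimming, splitting a block at a leg, and the reduction to four legs are from their 6.2--6.6. Lemma \ref{lem:rules}(b) turns that reduction into a product formula. Evaluating a three-block partition in two ways is the method of \cite{Spe97} and of their Lemma 6.7, whose five families of relations we replace by Lemma \ref{lem:transitive}.

\item Patterns, formula \eqref{eq:formula} and the overlap argument are, to our knowledge, new. They replace the case distinctions in their 6.8--6.11. They also remove the need for the constructions of \cite{Voi14,CNS15,Liu19,GHU23} in proving admissibility. We use \cite{GHU23} only to recognize its products in the finished list.

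\item The product in Theorem \ref{thm:reconstruction} is the one in their Theorem 8.2, and the equation $D_{c_\varphi}=0$ is their Lemma 8.1. Identity \eqref{eq:defect} replaces the two parallel computations in those proofs. Characterizing the product by Lemma \ref{lem:exists} makes the axioms immediate.

\item For uniqueness they invoke \cite[Theorem 7.2]{MS17}. Our argument adapts Speicher's limit theorem \cite{Spe90}. Sums of $N$ independent copies were used to relate cumulants to highest coefficients, for one face, by Hasebe and Saigo \cite[Theorem 4.3]{HS11}.
\end{itemize}

\end{document}
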